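\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of a rigidity theorem on the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Overdetermined PDE, Harmonic functions, Rigidity.}
\subjclass{Primary 35R01, 35N25; Secondary 53C24.}

\begin{document}

\begin{abstract}
We give a short proof that the geodesic balls about the north pole are the only
domains of the hemisphere on which $\Delta u=n\cos(d)$, with $d$ the distance
from the pole, has a solution with zero Dirichlet data and constant Neumann data.
The proof applies the divergence theorem once, to a vector field which vanishes
on the boundary and has nonnegative divergence.
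\end{abstract}

\maketitle

\section{Introduction and statement of the result}

This note concerns an overdetermined problem on the round sphere, modelled on the
Euclidean torsion problem
\begin{equation}\label{torsion}
\Delta u=n \ \text{ in }\Omega\,,\qquad
u=0\,,\quad \partial_\nu u=c \ \text{ on }\partial\Omega\,.
\end{equation}
Serrin \cite{Se} showed by moving planes that a smooth bounded domain of $\R^n$ on
which \eqref{torsion} is solvable is a ball. Weinberger \cite{We} gave a second
proof, which combines the Poho\v{z}aev identity with the maximum principle for the
$P$-function $|Du|^2-2u$. Other integral proofs were found by Payne and Schaefer
\cite{PS}, who test the problem against harmonic functions, and by Brandolini,
Nitsch, Salani and Trombetti \cite{BNST}. Magnanini and Poggesi \cite{MP} condensed
the arguments of \cite{We,PS} into one identity for the harmonic function
$u-|x|^2/2$, which they deduce from the Poho\v{z}aev identity; see also Feldman
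\cite{Fe}. Weinberger's method was carried over to related problems on the sphere
in \cite{QX,CV2}.

Our aim is to simplify the proof of the following result, which is the main theorem
of Ciraolo and Vezzoni \cite{CV}. Here $d$ is the geodesic distance from the north
pole of the unit sphere $S^n$, and $S^n_+=\{d<\pi/2\}$.

\begin{theorem}\label{main}
Let $n\geq2$, let $\Omega\subset S^n$ be a domain with $\bar\Omega\subset S^n_+$,
and let $c\neq0$ be a constant. If $u$ solves
\begin{equation}\label{pb}
\begin{cases}
\Delta u=n\cos(d) & \text{in }\Omega\,,\\
u=0 & \text{on }\partial\Omega\,,\\
\partial_\nu u=c & \text{on }\partial\Omega\,,
\end{cases}
\end{equation}
then $\Omega$ is a geodesic ball $\{d<R\}$ and $u=\cos(R)-\cos(d)$.
\end{theorem}

As reported in \cite{GLS}, this statement can also be obtained from the reflection
argument of Molzon \cite[Theorem 2]{Mo}. The proof in \cite{CV} (we refer to the
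arXiv version) starts from a Poho\v{z}aev identity for rotationally symmetric
metrics. Together with the Bochner formula, Newton's inequality and several
auxiliary integral formulas, this gives an integral inequality. A separate argument
gives the opposite inequality, and the equality case then determines the Hessian
of $u$. Lee and Seo \cite{LS} extended the theorem to cones. Their argument, as we
recall it, already uses the harmonic function $w=u+\cos(d)$: they apply the
polarized Bochner formula to $g(Du,Dw)$ and integrate the resulting mixed terms by
parts.

We also work with $w$, and we take the idea of a $P$-function from \cite{We} and
the weight $-u$ from \cite{BNST,CV,MP}. The simplification comes from the way the
$P$-function is used. We never compute its Laplacian. We use only that it is
constant on $\partial\Omega$, so that its gradient is orthogonal in $L^2(\Omega)$
to the gradient of the harmonic function $w$. After one differentiation of $P$,
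this orthogonality reads
\[
\int_\Omega(-u)\left(\Delta|Dw|^2+2|Dw|^2\right)=0\,.
\]
Since $u<0$ and $|Dw|^2$ is subharmonic, $w$ is constant. No Poho\v{z}aev identity,
Newton inequality or reflection is needed, and there is no boundary integral to
evaluate.

Section \ref{notation} fixes the notation. In section \ref{identity} we write the
above computation as a pointwise identity, and in section \ref{proof} we deduce the
theorem.

\section{Notation}\label{notation}

We write $g$ for the round metric and $\nabla$ for its Levi-Civita connection. The
gradient, Hessian and Laplacian of a function $f$ are $Df$, $\nabla^2f$ and
$\Delta f$, so that $D|Df|^2=2\nabla_{Df}Df$. A domain is a nonempty connected open
set, and $\nu$ is its outward unit normal. As in \cite{CV}, solutions of \eqref{pb}
are understood to be in $C^2(\bar\Omega)$, and $\Omega$ to be regular enough for
the divergence theorem. Remark \ref{rough} removes both assumptions.

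We use two standard facts. First, $V=\cos(d)$ is the restriction to $S^n$ of a
linear function on $\R^{n+1}$, and therefore
\begin{equation}\label{V}
\nabla^2V=-Vg\,,\qquad \Delta V=-nV\,.
\end{equation}
Second, since $Ric=(n-1)g$, the Bochner formula for a harmonic function $w$ on an
open subset of $S^n$ is
\begin{equation}\label{B}
\Delta|Dw|^2=2|\nabla^2w|^2+2(n-1)|Dw|^2\,.
\end{equation}

\section{A divergence identity on the round sphere}\label{identity}

\begin{proposition}\label{prop}
Let $u$ be a $C^2$-solution of $\Delta u=nV$ on an open subset of $S^n$, let
$c\in\R$, and set
\[
w=u+V\,,\qquad P=|Du|^2-2uV-u^2-c^2\,.
\]
Then
\begin{equation}\label{div}
\dv\left(P\,Dw-u\,D|Dw|^2\right)=-2u\left(|\nabla^2w|^2+n|Dw|^2\right).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{V}, $w$ is harmonic, hence smooth, and $\nabla^2w=\nabla^2u-Vg$.
Therefore
\[
DP=2\left(\nabla_{Du}Du-V\,Du\right)-2u\,(DV+Du)=2\nabla_{Du}Dw-2u\,Dw\,.
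\]
Since $\Delta w=0$, we get
\[
\dv(P\,Dw)=g(DP,Dw)=2\nabla^2w(Du,Dw)-2u|Dw|^2\,.
\]
On the other hand,
\[
\dv\left(u\,D|Dw|^2\right)=2\nabla^2w(Du,Dw)+u\,\Delta|Dw|^2\,.
\]
Subtracting and using \eqref{B} gives \eqref{div}.
\end{proof}

\section{Proof of theorem \ref{main}}\label{proof}

\begin{proof}[Proof of theorem \ref{main}]
Since $\Delta u>0$, the function $u$ has no interior maximum, and so $u<0$ in
$\Omega$. On $\partial\Omega$ we have $u=0$ and $Du=c\nu$, hence also $P=0$. Thus
the vector field in \eqref{div} vanishes on $\partial\Omega$. This field and its
divergence are continuous on $\bar\Omega$, and the divergence theorem gives
\begin{equation}\label{zero}
\int_\Omega(-u)\left(|\nabla^2w|^2+n|Dw|^2\right)=0\,.
\end{equation}
It follows that $Dw=0$, so $w$ is constant. Evaluating $w$ at a boundary point,
whose distance from the pole we call $R$, we find
\[
u=\cos(R)-\cos(d)\,.
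\]
Now $u<0$ in $\Omega$ gives $\Omega\subset\{d<R\}$, and $u=0$ on $\partial\Omega$
gives $\partial\Omega\subset\{d=R\}$. So $\Omega$ is open and closed in the
connected set $\{d<R\}$, and the two sets coincide.
\end{proof}

The proof is complete, and does not depend on the remarks below.

\begin{remark}\label{rough}
No regularity of $\partial\Omega$ is needed. Let $\Omega$ be any domain with
$\bar\Omega\subset S^n_+$, and read the boundary conditions in the spirit of
Garofalo and Lewis \cite{GL}: $u\in C^2(\Omega)\cap C(\bar\Omega)$ vanishes on
$\partial\Omega$, and $|Du(x)|\to|c|$ as $x\to\partial\Omega$.

We still have $u<0$ in $\Omega$, so the level sets $\{u=-\varepsilon\}$ leave every
compact subset of $\Omega$ as $\varepsilon\downarrow0$, and $|Du|\to|c|\neq0$
uniformly on them. Hence, for small $\varepsilon$, the set
$\Omega_\varepsilon=\{u<-\varepsilon\}\Subset\Omega$ has smooth boundary, with
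$\nu=Du/|Du|$. Proposition \ref{prop}, applied to $u+\varepsilon$, gives
\[
2\int_{\Omega_\varepsilon}(-u-\varepsilon)\left(|\nabla^2w|^2+n|Dw|^2\right)
=\int_{\partial\Omega_\varepsilon}\left(|Du|^2-c^2\right)\partial_\nu w\,.
\]
The area of $\partial\Omega_\varepsilon$ stays bounded, because
$\int_{\partial\Omega_\varepsilon}|Du|=\int_{\Omega_\varepsilon}\Delta u
\leq n|\Omega|$. Moreover $|\partial_\nu w|\leq|Du|+1$. So the right-hand side
tends to $0$, and \eqref{zero} follows by monotone convergence. The rest of the
proof is unchanged.
\end{remark}

\begin{remark}
For $\Delta u=n$ in $\R^n$, take $w=u-|x|^2/2$ and $P=|Du|^2-2u-c^2$. Then
$DP=2\nabla_{Du}Dw$, and the proof of proposition \ref{prop} gives
\[
\dv\left(P\,Dw-u\,D|Dw|^2\right)=-2u\,|\nabla^2w|^2\,.
\]
If $\Omega$ is smooth and bounded and $u=0$ on $\partial\Omega$, this integrates to
\[
2\int_\Omega(-u)|\nabla^2w|^2
=\int_{\partial\Omega}\left((\partial_\nu u)^2-c^2\right)\partial_\nu w\,.
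\]
This is the identity of Magnanini and Poggesi \cite[Theorem 2.1]{MP}, obtained here
without the Poho\v{z}aev identity. Formula \eqref{div} is thus a pointwise,
spherical counterpart of their identity.
\end{remark}

\end{document}
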